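\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Lr}{L^1_{\mathrm{res}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trr}{Tr_{res}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Restricted Grassmannian and nonsingular solutions of KP-I]
{Hamilton equations related to restricted Grassmannian and nonsingular
solutions of the KP-I equation}
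\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the Goli\'nski--Odzijewicz hierarchy to the
Kadomtsev--Petviashvili hierarchy and describe all real nonsingular
solutions of KP-I in the Segal--Wilson class. A real solution is smooth for
all times as soon as it has no pole on the $t_1$-axis, and this happens
exactly when its Cauchy kernel satisfies a positivity condition. The
nonsingular solutions are precisely the limits of solutions generated by the
Goli\'nski--Odzijewicz hierarchy. They are also the limits of finite-gap
solutions, and the limits of rational multi-lump solutions with one
prescribed spectral parameter. A formula for the general solution of the
hierarchy is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The restricted Grassmannian enters the theory of integrable systems in two
ways. Its points parametrize the solutions of the Kadomtsev--Petviashvili
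(KP) hierarchy in the class of Segal and Wilson \cite{SW}, which contains the
solitons, the rational solutions and the finite-gap solutions. It is also a
symplectic leaf \cite{BRT} of a Banach Lie--Poisson space in the sense of
\cite{OR}. On that space Goli\'nski and Odzijewicz \cite{GO} constructed a
hierarchy of commuting Hamilton equations, whose simplest nonlinear member is
the operator Riccati equation
\begin{equation}\label{riccati}
\dot Z=i(AZD+ZZ^*Z).
\end{equation}
They integrated it in special cases and left the general solution aside, see
also \cite{GT}. Its relation to the KP hierarchy was not studied there.

The first aim of this paper is to solve the hierarchy of \cite{GO} for all
initial data, and to show that its Hermitian solutions generate bounded real
solutions of the KP-I equation
\begin{equation}\label{kp}
\partial_1\big(4\partial_3u+\partial_1^3u+6u\,\partial_1u\big)
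=3\partial_2^2u,\qquad \partial_k=\partial/\partial t_k .
\end{equation}

The second and main aim is a converse, which requires a solution of the
regularity problem for KP-I in the whole Segal--Wilson class. The solutions
in this class are meromorphic, and the problem is to decide which real ones
have no poles at real times. Theorem~\ref{main} states that for a real
solution $u$ the following are equivalent:
\begin{itemize}
\item $u$ is smooth for all real times of the KP-I hierarchy;
\item $u$ has no pole on the real $t_1$-axis;
\item the Cauchy kernel of $u$ is positive semidefinite on one side of the
real axis and negative semidefinite on the other;
\item $u$ is a limit of solutions generated by the hierarchy of \cite{GO};
\item $u$ is a limit of real nonsingular finite-gap solutions;
\item $u$ is a limit of rational multi-lump solutions with a single spectral
parameter, which can be prescribed arbitrarily.
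\end{itemize}
The limits are uniform, with all derivatives, on compact sets. Thus the
hierarchy containing \eqref{riccati} accounts, up to closure, for every
nonsingular real solution of KP-I in this class.

As far as we know, the regularity problem had been solved only for special
families. Dubrovin and Natanzon \cite{DN} solved it for finite-gap solutions
with a smooth curve. For the KdV reduction the nonsingular real solutions are
related to limits of multi-soliton potentials, see \cite{Joh,Mar,Kot}. For
solitons of the KP-II equation, which we do not consider, the answer is total
positivity \cite{KW}.

Several of our tools are known. We solve the hierarchy by the factorization
method \cite{RS,AHP}. The passage to KP is an operator form of the symmetry
constraints of \cite{KSS}. The Cauchy kernel was used in \cite{GrO}, and
Fredholm determinants for tau functions in \cite{PS}. The idea of testing
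regularity on rational loops appears for KdV in \cite{Kot}. Multi-lump
solutions go back to \cite{MZ,AV} and belong to Wilson's adelic Grassmannian
\cite{Wil}. We realize them by matrices with the help of a pair of commuting
isometries, as in \cite{AM}.

The paper is centred on Section~\ref{sec:main}, which contains the positivity
criterion, the approximation argument and the main theorem.
Sections~\ref{sec:hier} and~\ref{sec:kp} prepare for it by solving the
hierarchy and mapping it to the Segal--Wilson Grassmannian.
Section~\ref{sec:ex} contains examples. Two Appendices collect the facts we
need on tau functions and on spectral curves.

\section{Hierarchy of Hamilton equations on the space $\Lr$}\label{sec:hier}

\subsection{Preliminary definitions and notation}

Let $\H=\H_+\oplus\H_-$ be a separable complex Hilbert space, with summands
of finite or infinite dimension and orthogonal projectors $P_\pm$. Scalar
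products are linear in the first argument. The space $\Lr$ consists of the
operators
\[
\mu=\begin{pmatrix}A&Z\\Y&D\end{pmatrix}
\]
with $A,D$ of trace class and $Z,Y$ Hilbert--Schmidt. We put
$\Trr\mu=\Tr A+\Tr D$ and $(\mu+\lambda P_+)^k=\sum_n\lambda^nW^k_n(\mu)$.

For a nonzero central charge, the vector fields of \cite[Section 3]{GO} span
the same space as the fields $i[P_+,W_n^k(\mu)]$, $0\le n\le k$. The latter
leave $A$ and $D$ fixed and have the form
\begin{equation}\label{ham}
\dot Z=i\,\frac{\partial H}{\partial Y},\qquad
\dot Y=-i\,\frac{\partial H}{\partial Z},\qquad
H=\frac{\Trr W_n^{k+1}(\mu)}{k+1}.
\end{equation}
These are Hamilton equations for the bracket given by the Schwinger term, and
their flows commute \cite{GO}. After multiplication by $i$, the real form
considered in \cite{GO} consists of the Hermitian operators $\mu$.

For a Laurent series $f$ on a circle, $\Res f$ is the coefficient of the
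power $-1$. We write $f=f_++f_-$, where $f_+$ contains the nonnegative
powers. We also put $f^\#(z)=\overline{f(\bar z)}$.

\subsection{Lax form of the hierarchy}

For $|y|>\norm D$ let
\[
M(y)=A+Z(y-D)^{-1}Y .
\]

\begin{lem}
Modulo functions of $A$ and $D$, the Hamiltonians \eqref{ham} span the same
space as the functions $\Res y^n\Tr M(y)^m$, $m\ge1$, $n\ge0$.
\end{lem}

\begin{proof}
Let $\mu$ be a finite matrix, let $y$ be large and let $\lambda=y-x$ be
small. We expand $-\log\det\big(1-(x^{-1}P_++y^{-1}P_-)\mu\big)$, first
directly and then by the Schur complement formula, and obtain
\[
\sum_{k\ge1}\frac{\Tr\big((\mu+\lambda P_+)^k-\lambda^kP_+\big)}{k\,y^k}
=\sum_{m\ge1}\frac{\Tr M(y)^m}{m\,x^m}+\sum_{n\ge1}\frac{\Tr D^n}{n\,y^n}.
\]
Compare the parts of degree $l$ in $\mu$. The finitely many functions
$x^{-m}y^{-n}$ with $m+n=l$ are linearly independent, so the coefficients on
the two sides span the same space. The resulting linear relations do not
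depend on the dimensions. They extend to $\Lr$ by continuity.
\end{proof}

The hierarchy therefore consists of the equations
\begin{equation}\label{flow}
\dot Z=i\sum_lN_lZD^l,\qquad \dot Y=-i\sum_lD^lYN_l,\qquad
\sum_ly^lN_l=N(y)_+,
\end{equation}
where $N(y)=p(M(y),y)$ and $p(x,y)$ is an arbitrary polynomial. The choice
$p=xy$ gives \eqref{riccati}. We shall repeatedly use the identity
\begin{equation}\label{minus}
\big(y^l(y-D)^{-1}\big)_-=D^l(y-D)^{-1},\qquad l\ge0 .
\end{equation}
It turns \eqref{flow} into $\dot M=i[N_+,M]_-$. Since $[N,M]=0$, we get
\begin{equation}\label{lax}
\dot M=i[N_+,M]=-i[N_-,M].
\end{equation}
If $N(\bar y)^*=N(y)$, Hermitian operators remain Hermitian. Then
$\norm Z_2^2=\Res\Tr M$ is conserved, so the solutions exist for all real
times.

\subsection{General solution}

Fix an initial value $\mu\in\Lr$, a polynomial $p$ and $\rho>\norm D$. Put
\[
G_t(y)=\exp\big(it\,p(M(y),y)\big).
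\]
Let $T(G)f=(Gf)_+$ be the Toeplitz operator on the $\H_+$-valued Hardy space
of the disc $|y|<\rho$, and let $\top$ denote transposition in an orthonormal
basis of $\H_+$.

\begin{prop}
The operators $T(G_t)^{-1}$ and $T(G_{-t}^\top)^{-1}$ are meromorphic in
$t\in\C$. Define $U_j(t)$ and $V_j(t)$ by
\[
T(G_{-t}^\top)^{-1}h=\sum_{j\ge0}y^jU_j(t)^\top h,\qquad
T(G_t)^{-1}h=\sum_{j\ge0}y^jV_j(t)h,\qquad h\in\H_+ .
\]
Then the solution of \eqref{flow} is meromorphic on $\C$ and equals
\[
Z(t)=\sum_{j\ge0}U_j(t)ZD^j,\qquad Y(t)=\sum_{j\ge0}D^jYV_j(t).
\]
\end{prop}

\begin{proof}
The negative Laurent coefficients of $G_t$ are compact and decay
geometrically. Hence $T(G_t)T(G_{-t})-1$ is compact for every $t$, and the
same holds for $G_t^\top$. The first claim follows from the analytic Fredholm
theorem. The series for $Z(t)$ and $Y(t)$ converge and are meromorphic,
because $\norm{U_j}$ and $\norm{V_j}$ are $O(\rho^{-j})$. So it suffices to
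check \eqref{flow} for small $t$.

For small $t$ we have $G_t=G_-^{-1}G_+$ in the Wiener algebra, with
$G_+^{\pm1}$ holomorphic inside the circle, $G_-^{\pm1}$ holomorphic outside,
and $G_-(\infty)=1$. The relations $G_+G_{-t}=G_-$ and
$G_tG_+^{-1}=G_-^{-1}$ give $G_+=\sum y^jU_j$ and $G_+^{-1}=\sum y^jV_j$. Put
\[
M_t=G_+MG_+^{-1}=G_-MG_-^{-1}.
\]
The second expression shows that $(M_t)_+=A$. The first, with \eqref{minus},
shows that $(M_t)_-=Z(t)(y-D)^{-1}Y(t)$. Differentiating $G_+=G_-G_t$ we find
$\dot G_+G_+^{-1}=i\,p(M_t,y)_+$, which yields \eqref{flow}.
\end{proof}

\section{Solutions of KP-I related to the hierarchy}\label{sec:kp}

\subsection{Segal--Wilson Grassmannian}

By a \textbf{kernel} we mean a function
\[
K(z,w)=\frac1{z-w}+F(z,w),\qquad
F(z,w)=\sum_{j,k\ge0}F_{jk}z^{-j-1}w^{-k-1},
\]
where the series converges for $|z|,|w|>r$, for some $r$. Let $R>r$, and let
$P$ be the projector of $L^2(|z|=R)$ onto the Hardy space $H^2$ of the disc.
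The operator $\hat Ff(z)=\Res_wF(z,w)f(w)$ on $H^2$ is of trace class. The
subspace
\[
\W=(1-\hat F)H^2=\overline{\operatorname{span}}\{K(\cdot,w):|w|>R\}
\]
lies in the big cell of the Segal--Wilson Grassmannian, and every point of
the big cell is described by a kernel. For $g$ holomorphic and nonvanishing
near the disc $|z|\le R$ we put
\[
\tau_K(g)=\det\big(1-g^{-1}Pg\hat F\big).
\]
This is the tau function of \cite{SW}, evaluated at $g^{-1}$. We write
$\tau(t)$ for its value at $g=\exp(i\sum_kt_kz^k)$, where finitely many $t_k$
are nonzero. By \cite{SW} the function
\[
u=2\,\partial_1^2\log\tau
\]
solves the KP hierarchy. Because of the factor $i$, its first equation is
\eqref{kp}.

The kernel and the solution are called \textbf{real} if $\tau(t)$ is real for
real $t$. We put
\[
\Lambda(z,w)=iK(z,\bar w),\qquad
\Omega_\pm=\{z:|z|>r,\ \pm\Im z>0\}.
\]
We call $K$ \textbf{positive} if, for some $r$ as above, $\Lambda$ is a
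positive semidefinite kernel on $\Omega_+$ and a negative semidefinite kernel
on $\Omega_-$. The kernel $1/(z-w)$ is positive.

The following standard properties are proved in Appendix~\ref{ap:tau}.

\begin{lem}\label{tau}\leavevmode
\begin{enumerate}[i)]
\item $\tau_K(g)$ is continuous in $g$ for uniform convergence on $|z|\le R$.
If $F_n\to F$ uniformly for $|z|,|w|\ge R$, then $\tau_n\to\tau$ locally
uniformly on $\C^m$, for each $m$.
\item If $\tau_K(g)\ne0$, then $g\W$ is described by a kernel $K^g$ with the
same $r$, and $\tau_K(gh)=\tau_K(g)\tau_{K^g}(h)$.
\item For $g=(z-\lambda)/(z-\nu)$ with $|\lambda|,|\nu|>R$ and
$\lambda\neq\nu$, we have $\tau_K(g)=(\nu-\lambda)K(\nu,\lambda)$. If this
number is nonzero, then
\[
K^g(z,w)=\frac{g(z)}{g(w)}
\Big(K(z,w)-\frac{K(z,\lambda)K(\nu,w)}{K(\nu,\lambda)}\Big).
\]
\item $\tau(t_1,0,\dots)$ equals $\det(1+\Gamma)$ on $L^2(0,t_1)$ if $t_1>0$,
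and $\det(1-\Gamma)$ on $L^2(t_1,0)$ if $t_1<0$. Here $\Gamma$ has the
integral kernel
\[
\Gamma(s,s')=-i\sum_{j,k}F_{jk}\frac{(is)^j(-is')^k}{j!\,k!}.
\]
In particular $u(0)=2(F_{10}-F_{01}+F_{00}^2)$.
\item Let $K_t$ be a $C^1$ family of kernels with a common $r$, satisfying
\[
\dot K(z,w)=i\Res_\sigma\sigma^kK(z,\sigma)K(\sigma,w),\qquad
|z|,|w|>|\sigma|=R .
\]
Then $K_t=K_0^g$ for $g=\exp(itz^k)$.
\item If $\beta$ is holomorphic near $\infty$ and $\beta(\infty)\ne0$, then
$K$ and $\beta(z)K(z,w)/\beta(w)$ give the same $u$. We call these two
kernels gauge equivalent.
\end{enumerate}
\end{lem}

\subsection{Kernels generated by the hierarchy}

Let $\mu\in\Lr$ be Hermitian. Let $a$ be an isolated simple eigenvalue of
$A$, with unit eigenvector $e$. Fix a convergent series with real
coefficients
\[
y(z)=cz+c_0+c_1z^{-1}+\dots,\qquad c>0,
\]
and let $z(y)$ be its inverse. For large $|y|$ the operator $M(y)$ has one
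eigenvalue near $a$, and its Riesz projector satisfies
$\Pi(\bar y)^*=\Pi(y)$. Choose an eigenvector $v(z)$ of $M(y(z))$ for this
eigenvalue, holomorphic at $\infty$, with
$\langle v(z),v(\bar z)\rangle=y'(z)$. One such choice is
\begin{equation}\label{v}
v(z)=\sqrt{y'(z)}\;\frac{\Pi(y(z))e}{\sqrt{\langle\Pi(y(z))e,e\rangle}} .
\end{equation}
We define
\begin{equation}\label{Kmu}
K_\mu(z,w)=\frac{\langle v(z),v(\bar w)\rangle}{y(z)-y(w)} .
\end{equation}
The function $(z-w)K_\mu$ is holomorphic at $(\infty,\infty)$ and equals $1$
on the diagonal, so $K_\mu$ is a kernel. Different choices of $v$ give gauge
equivalent kernels. Moreover $K_\mu$ is positive, since its $\Lambda$ is the
product of $i/(y(z)-\overline{y(w)})$ and the positive semidefinite kernel
$\langle v(z),v(w)\rangle$.

Let $t_k$ be the time of the equation \eqref{flow} with
\[
N(y)=-z(y)^k\,\Pi(y).
\]
We have $\Pi=\varphi(M)$, where $\varphi=1$ near $a$ and $\varphi=0$ near the
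rest of the spectrum of $A$. If $\dim\H_+<\infty$, the part $N_+$ does not
change when we replace $z(y)^k$ by its polynomial part and $\varphi$ by a
polynomial with the same $k$-jets on the spectrum of $A$. So this equation
belongs to the hierarchy. In general it is a limit of equations of the
hierarchy, by Runge's theorem. Its flows for different $k$ therefore commute,
and we denote the joint solution by $Z(t)$.

\begin{prop}\label{tokp}
The solution of the KP-I hierarchy with kernel $K_\mu$ is
\begin{equation}\label{umu}
u(t)=\frac2{c^2}\,\big\Vert(a-A)^{-1}P_e^\perp Z(t)Z(t)^*e\big\Vert^2
+\frac{2c_1}c ,
\end{equation}
where $P_e^\perp$ is the projector onto $e^\perp$. It is real and bounded.
\end{prop}

\begin{proof}
Along the $t_k$-flow let $v$ evolve by $\dot v=-iN_-(y(z))v$. By \eqref{lax}
it remains a normalized eigenvector. It stays holomorphic on a fixed
neighborhood of $\infty$, since $\norm Z_2$ is conserved. Write $y_1=y(z)$
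and $y_2=y(w)$. From $N_-(y)=\Res_sN(s)/(y-s)$ we get
\[
\dot K_\mu(z,w)
=-i\,\frac{\langle(N_-(y_1)-N_-(y_2))v(z),v(\bar w)\rangle}{y_1-y_2}
=i\Res_s\frac{\langle N(s)v(z),v(\bar w)\rangle}{(y_1-s)(y_2-s)} .
\]
Substitute $s=y(\sigma)$ and
$\Pi(s)h=\langle h,v(\bar\sigma)\rangle v(\sigma)/y'(\sigma)$. This gives the
equation of Lemma~\ref{tau}~v). By parts ii) and vi) of that lemma, it
remains to check \eqref{umu} at $t=0$ for the choice \eqref{v}.

Perturbation theory gives $v/\sqrt{y'}=e+v_1y^{-1}+v_2y^{-2}+\dots$, where
$v_1=(a-A)^{-1}P_e^\perp ZZ^*e$ and $\langle v_2,e\rangle=-\norm{v_1}^2/2$.
Hence, up to terms of third order in $1/z$ and $1/w$,
\[
(z-w)K_\mu=1-\alpha\Big(\frac1z-\frac1w\Big)^2,\qquad
\alpha=\frac{\norm{v_1}^2}{2c^2}+\frac{c_1}{2c}.
\]
So $F_{00}=0$ and $F_{10}=-F_{01}=\alpha$, and $u(0)=4\alpha$.
\end{proof}

\section{Nonsingular solutions of the KP-I equation}\label{sec:main}

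\subsection{Positivity}

Let $\mathcal G$ be the group of functions $e^{i\phi}$, with $\phi=\phi^\#$
holomorphic near $|z|\le R$, in the topology of uniform convergence on this
disc. Let $\mathcal G_0$ be the subgroup generated by
\[
g_\nu(z)=\frac{z-\bar\nu}{z-\nu},\qquad |\nu|>R,\quad\nu\notin\R .
\]
It is dense in $\mathcal G$. Indeed, for real $\alpha\ne0$ and real $s$ with
$|s|>R$, the $n$-th power of $g_{s+i\alpha/2n}$ tends to
$\exp(i\alpha/(z-s))$. Letting $s\to\infty$ we see that the closed real span
of the functions $1/(z-s)$ contains all powers of $z$.

For $g=g_\nu$, Lemma~\ref{tau}~iii) reads
\begin{gather}
\tau_K(g_\nu)=2\Im\nu\;\Lambda(\nu,\nu),\label{taunu}\\
\Lambda^{g}(z,w)=g(z)\overline{g(w)}
\Big(\Lambda(z,w)-\frac{\Lambda(z,\nu)\Lambda(\nu,w)}{\Lambda(\nu,\nu)}\Big).
\label{schur}
\end{gather}

\begin{prop}\label{pos}\leavevmode
\begin{enumerate}[i)]
\item If $K$ is positive, then $\tau(t)>0$ for all real $t$.
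\item If $K$ is real and $\tau(t_1,0,\dots)\ne0$ for all real $t_1$, then $K$
is positive.
\end{enumerate}
\end{prop}

\begin{proof}
i) By analytic continuation $\Lambda$ is Hermitian on its whole domain. Let
$\nu\in\Omega_+$ and $|\nu|>R$. If $\Lambda(\nu,\nu)=0$, the Schwarz
inequality gives $\Lambda(\cdot,\nu)\equiv0$, although this function has a
pole at $\bar\nu$. So $\Lambda(\nu,\nu)>0$, and $\tau_K(g_\nu)>0$.

On $\Omega_+$ the bracket in \eqref{schur} is a Schur complement of a
positive semidefinite kernel. On $\Omega_-$ it is a negative semidefinite
kernel minus a positive semidefinite one. Hence $K^{g_\nu}$ is again
positive. The case $\nu\in\Omega_-$ is symmetric. By Lemma~\ref{tau}~ii) and
induction, $\tau_K(g)>0$ and $K^g$ is positive for every $g\in\mathcal G_0$.
Thus $\tau_K\ge0$ on $\mathcal G$.

Suppose that $\tau_K(g)=0$ for some $g\in\mathcal G$. For
$|\nu|,|\lambda|>R$ put
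\[
\tilde\Lambda(\nu,\lambda)=\frac i{\nu-\bar\lambda}\;
\tau_K\Big(g\cdot\frac{z-\bar\lambda}{z-\nu}\Big).
\]
The second factor vanishes at $\nu=\bar\lambda$, so $\tilde\Lambda$ is
holomorphic in $\nu$ and $\bar\lambda$ without poles. If
$\mathcal G_0\ni g_n\to g$, then $\tilde\Lambda$ is the limit of
$\tau_K(g_n)\Lambda^{g_n}$. So it is positive semidefinite above the real
axis and negative semidefinite below it. Therefore
$\tilde\Lambda(\lambda,\lambda)=0$ for real $\lambda$. By the Schwarz
inequality $\tilde\Lambda(\cdot,\lambda)=0$ for real $\lambda$, and so
$\tilde\Lambda\equiv0$. In particular $\tau_K(gg_\nu)=0$ for all $\nu$.

The zero set of $\tau_K$ in $\mathcal G$ is thus closed and invariant under
the dense subgroup $\mathcal G_0$. Since $\tau_K(1)=1$, it is empty.

ii) By continuity $\tau_K$ is real on $\mathcal G$. By \eqref{taunu} the
kernel $\Lambda$ is real on the diagonal, hence Hermitian. So the operator
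$\Gamma$ of Lemma~\ref{tau}~iv) is self-adjoint. Its compression to
$L^2(0,t_1)$ depends continuously on $t_1$, vanishes at $t_1=0$, and never
has the eigenvalue $-1$. Hence $1+\Gamma>0$ on $L^2(0,t_1)$ for every
$t_1>0$. Likewise $1-\Gamma>0$ on $L^2(t_1,0)$ for every $t_1<0$.

We test these inequalities on linear combinations of the functions
$e^{is\bar w}$ and let $t_1\to\pm\infty$. This is allowed for $|\Im w|>R$ of
the appropriate sign, because $|\Gamma(s,s')|\le Ce^{R(|s|+|s'|)}$.
Integrating term by term we find
\begin{align*}
\big\langle(1+\Gamma)e^{is\bar w},e^{is\bar z}\big\rangle_{L^2(0,\infty)}
&=-\Lambda(z,w), &&\Im z,\Im w<-R,\\
\big\langle(1-\Gamma)e^{is\bar w},e^{is\bar z}\big\rangle_{L^2(-\infty,0)}
&=\Lambda(z,w), &&\Im z,\Im w>R .
\end{align*}
So $\pm\Lambda$ is positive semidefinite on the half-plane $\pm\Im z>R$.

This property extends to $\Omega_\pm$ by a classical argument. Let $O$ be a
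relatively compact connected open subset of $\Omega_\pm$ that meets the
half-plane. Then $\pm\Lambda(z,w)=\langle Bk_w,k_z\rangle$, where $B$ is a
bounded operator on the Bergman space of $O$ and $k_w$ are its reproducing
kernels. The $k_w$ with $w$ in the half-plane span a dense subspace. Hence
$B\ge0$.
\end{proof}

\subsection{Multi-lump solutions}

Fix $\kappa$ with $\Im\kappa>0$ and put $b(z)=(z-\kappa)/(z-\bar\kappa)$. We
transfer kernels to the unit disc by writing
\begin{equation}\label{disc}
\Lambda(z,w)=\frac{2\Im\kappa}{(z-\bar\kappa)(\bar w-\kappa)}\,
S\big(b(z),b(w)\big),\qquad
S(\xi,\eta)=\frac1{1-\xi\bar\eta}+f(\xi,\eta).
\end{equation}
Kernels then correspond to functions $f$ that are holomorphic in $\xi$ and
$\bar\eta$ near $(1,1)$. Positivity means that, near the point $1$, the
kernel $S$ is positive semidefinite inside the unit circle and negative
semidefinite outside it.

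From now on $H^2$ is the Hardy space of the unit disc. Let
$\psi_1,\dots,\psi_\ell$ be polynomials that are orthonormal in $H^2$, and
let
\begin{equation}\label{lump}
S(\xi,\eta)=\frac1{1-\xi\bar\eta}
-\sum_{j=1}^\ell\psi_j(\xi)\overline{\psi_j(\eta)} .
\end{equation}
This is the reproducing kernel of
$\mathcal R=H^2\ominus\operatorname{span}\{\psi_j\}$. Outside the circle both
terms are negative semidefinite. So the corresponding $K$ is positive, and
its solution is real and nonsingular. We call it a \textbf{multi-lump
solution} with spectral parameter $\kappa$.

\begin{lem}\label{rational}
A multi-lump solution is a rational function of the times.
\end{lem}

\begin{proof}
The functions $h_j=\sqrt{2\Im\kappa}\,\psi_j(b(z))/(z-\bar\kappa)$ are
orthonormal in $L^2(\R,dz/2\pi)$, and $F(z,w)=i\sum_jh_j(z)h_j^\#(w)$. Hence
$\tau_K(g)$ is the determinant of the matrix
$\delta_{jl}-i\res_{z=\kappa}h_j^\#g^{-1}P(gh_l)$. Now
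\[
P(gh_l)(z)=g(z)h_l(z)+\res_{\sigma=\bar\kappa}
\frac{g(\sigma)h_l(\sigma)}{\sigma-z},\qquad
\res_{z=\kappa}h_j^\#h_l=-i\delta_{jl}.
\]
It follows that
\begin{equation}\label{gram}
\tau_K(g)=\det\Big(-i\res_{z=\kappa}\,\res_{\sigma=\bar\kappa}
\frac{g(\sigma)h_l(\sigma)h_j^\#(z)}{g(z)(\sigma-z)}\Big)_{j,l}.
\end{equation}
Each entry is $\exp(2\sum_kt_k\Im\kappa^k)$ times a polynomial in $t$.
\end{proof}

\begin{prop}\label{realize}
The kernel of a multi-lump solution has the form \eqref{Kmu} for a finite
Hermitian matrix $\mu$.
\end{prop}

\begin{proof}
Choose $d$ larger than the degrees of all $\psi_j$. Then
$\xi^dH^2\subset\mathcal R$, so $\mathcal R$ is invariant under
multiplication by $\xi^d$ and by $\xi^{d+1}$. The space
$\mathcal R\ominus\xi^d\mathcal R$ has dimension $d$ and consists of
polynomials. Let $E(\xi)$ be a column formed by an orthonormal basis of it.
The entries of the columns $\xi^{dl}E$, $l\ge0$, form an orthonormal basis of
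$\mathcal R$. Therefore
\[
S(\xi,\eta)=\frac{\langle E(\xi),E(\eta)\rangle}{1-\xi^d\bar\eta^d},
\qquad \xi^{d+1}E(\xi)=\Psi(\xi^d)E(\xi)
\]
for a $d\times d$ matrix polynomial $\Psi$. Since multiplication by
$\xi^{d+1}$ is an isometry, $\Psi$ is unitary on the circle, and so it is
contractive in the disc. Comparison with \eqref{lump} gives
$\norm{E(\xi)}^2=d$ for $|\xi|=1$. Hence the eigenvalues of $\Psi(1)$ are the
$d$ distinct roots of $\xi^d=1$.

Choose $\omega$ with $|\omega|=1$ and $\omega^d\ne1$, and put
\[
M(y)=-i\,\frac{1+\omega\Psi(\zeta)}{1-\omega\Psi(\zeta)},\qquad
\zeta=\frac{y-i}{y+i}.
\]
This rational function is regular at $\infty$, is Hermitian on the real axis,
and satisfies $\Im M\le0$ for $\Im y>0$. Thus $M=A+\sum_lR_l/(y-d_l)$ with
$A=A^*$, $d_l\in\R$ and $R_l\ge0$. Taking $\H_+=\C^d$,
$\H_-=\bigoplus_l\operatorname{ran}R_l$, $D=\bigoplus_ld_l$ and
$Z=(R_l^{1/2})_l$, we obtain $M=A+Z(y-D)^{-1}Z^*$. The spectrum of $A$ is
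simple. Finally put
\[
y(z)=i\,\frac{1+b(z)^d}{1-b(z)^d}=\frac z{d\Im\kappa}+O(1),\qquad
v(z)=\sqrt{\Im\kappa}\;\frac{y(z)+i}{z-\bar\kappa}\,E(b(z)).
\]
Then $y=y^\#$, and $v$ is an eigenvector of $M(y(z))$ that is holomorphic and
nonzero at $\infty$. Formula \eqref{disc} becomes \eqref{Kmu}. The
normalization of $v$ follows because $K$ has residue $1$ on the diagonal.
\end{proof}

\subsection{Approximation by multi-lump solutions}

\begin{prop}\label{approx}
For every positive kernel $K$ there are kernels $K_n$, gauge equivalent to
kernels of multi-lump solutions with parameter $\kappa$, such that
$F_n\to F$ uniformly on a neighborhood of $(\infty,\infty)$.
\end{prop}

\begin{proof}
We use \eqref{disc}. Choose $0<\delta<1$ so small that $f$ is defined, and
the positivity conditions hold, on a neighborhood of the set of points
$e^{i\theta}$ with $|\Re\theta|,|\Im\theta|\le\delta$. Let
\[
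I=\{e^{i\theta}:-\delta\le\theta\le\delta\},\qquad
O=\{e^{i\alpha}:\alpha\in\C,\ |\alpha|\le\delta/4\}.
\]
We shall approximate $f$ uniformly on $O\times O$. On the space $L^2$ of the
unit circle, with normalized measure, let $P_0$ be the projector onto $H^2$
and let $J$ be multiplication by the indicator function of $I$.

\emph{Step 1: a contraction.} Let $f_I$ be the integral operator with kernel
$f$ restricted to $I\times I$, and put $C=JP_0J+f_I$. The operator with
kernel $(1-\rho^2\xi\bar\eta)^{-1}$ tends strongly to $P_0$ as
$\rho\uparrow1$, and to $P_0-1$ as $\rho\downarrow1$. The sign conditions on
$S(\rho\xi,\rho\eta)$, $\xi,\eta\in I$, therefore give
\[
0\le C\le1,\qquad J(C-P_0)J=f_I .
\]

\emph{Step 2: smoothing.} Let $Q_\eps\xi^m=e^{-\eps m^2}\xi^m$ and
\[
C_\eps=P_0+Q_\eps(C-P_0)Q_\eps=Q_\eps CQ_\eps+(1-Q_\eps^2)P_0 .
\]
Then $0\le C_\eps\le1$. The integral kernel $f_\eps$ of $C_\eps-P_0$ is a
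Laurent series in $\xi$ and $\bar\eta$ that converges for all $\xi,\eta\ne0$.
We claim that $f_\eps\to f$ uniformly on $O\times O$ as $\eps\to0$.

We have
$f_\eps(e^{i\alpha},e^{i\beta})
=\langle(C-P_0)\vartheta_\beta,\vartheta_\alpha\rangle$, where
\[
\vartheta_\alpha(\theta)=\sum_me^{-\eps m^2}e^{im(\theta-\bar\alpha)}
=\sqrt{\pi/\eps}\,\sum_ne^{-(\theta-\bar\alpha-2\pi n)^2/4\eps}.
\]
Let $|\alpha|\le\delta/4$. Then
$\vartheta_\alpha=O(\eps^{-1/2}e^{\delta^2/64\eps})$ on the whole circle. The
values of $\vartheta_\alpha$ outside $I$, and the terms with $n\ne0$ on $I$,
are $O(\eps^{-1/2}e^{-\delta^2/8\eps})$. So, up to an exponentially small
error, $f_\eps(e^{i\alpha},e^{i\beta})$ equals
\[
\frac1{4\pi\eps}\int_{-\delta}^\delta\int_{-\delta}^\delta
f(e^{i\theta},e^{i\theta'})\,
e^{-(\theta-\alpha)^2/4\eps}\,e^{-(\theta'-\bar\beta)^2/4\eps}
\,d\theta\,d\theta' .
\]
Move the two segments of integration vertically until they pass through
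$\alpha$ and $\bar\beta$. By the same estimates the vertical sides contribute
exponentially small terms. The remaining integral has real Gaussian weights
and tends uniformly to $f(e^{i\alpha},e^{i\beta})$. This proves the claim.

\emph{Step 3: truncation.} Let $B$ be the compression of $C_\eps$ to the span
of $\xi^m$, $-n\le m<n$. It has an orthonormal eigenbasis
$\varphi_1,\dots,\varphi_{2n}$ with eigenvalues $\lambda_j\in[0,1]$. Replace
$f_\eps$ by the part of its Laurent series with both exponents in $[-n,n)$.
For large $n$ this changes it arbitrarily little on $O\times O$. The kernel
$S$ corresponding to the truncated series is
\begin{equation}\label{trunc}
\frac{(\xi\bar\eta)^{-n}}{1-\xi\bar\eta}
-\sum_{j=1}^{2n}(1-\lambda_j)\,\varphi_j(\xi)\overline{\varphi_j(\eta)} .
\end{equation}

\emph{Step 4: passing to a projector.} We restore orthonormality by adding
polynomials that are small on $O$. Put
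\[
\chi_j=\xi^{m_j}\frac{(1-\xi)^{n_j}}{\norm{(1-\xi)^{n_j}}},\qquad
m_1=2n,\quad m_{j+1}=m_j+n_j+1 .
\]
We have $\norm{(1-\xi)^k}^2=\binom{2k}k\ge4^k/(2k+1)$, and $|1-\xi|\le1$ on
$O$. Hence $|\chi_j|\le2^{m_j-n_j}\sqrt{2n_j+1}$ on $O$. Choosing
$n_1,n_2,\dots$ successively, we make all $\chi_j$ as small on $O$ as we
wish.

The $\chi_j$ involve pairwise disjoint sets of powers of $\xi$, all with
exponents at least $2n$. Therefore the polynomials
\[
\psi_j=\sqrt{1-\lambda_j}\;\xi^n\varphi_j+\sqrt{\lambda_j}\;\chi_j,
\qquad j=1,\dots,2n,
\]
are orthonormal. Their kernel \eqref{lump}, multiplied by
$(\xi\bar\eta)^{-n}$, differs from \eqref{trunc} arbitrarily little on
$O\times O$. This multiplication is the gauge transformation with
$\beta=b^{-n}$.
\end{proof}

We say that $u$ is a \textbf{limit} of the solutions $u_n$ if, for every $m$,
$u_n\to u$ uniformly with all derivatives on compact sets of real
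$(t_1,\dots,t_m)$. The preceding propositions lead to the main result.

\begin{thm}\label{main}
Let $u$ be a real solution of the KP-I hierarchy in the Segal--Wilson class,
with kernel $K$, and let $\Im\kappa>0$. The following conditions are
equivalent:
\begin{enumerate}[i)]
\item $\tau(t)>0$ for all real $t$, so that $u$ is smooth for all real times;
\item $u(t_1,0,0,\dots)$ has no real pole;
\item $K$ is positive;
\item $u$ is a limit of rational multi-lump solutions with spectral
parameter $\kappa$;
\item $u$ is a limit of the solutions \eqref{umu} generated by the hierarchy
\eqref{flow} from finite Hermitian matrices;
\item $u$ is a limit of real nonsingular finite-gap solutions with smooth
spectral curves.
\end{enumerate}
\end{thm}

\begin{proof}
The function $\tau(t_1,0,\dots)$ is entire and equals $1$ at the origin, so
each of its zeros is a double pole of $u$. Thus i), ii) and iii) are
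equivalent by Proposition~\ref{pos}. Each of iv), v) and vi) implies ii).

Assume i) and iii). By Proposition~\ref{approx} and Lemma~\ref{tau}~i), the
tau functions of the kernels $K_n$ converge to $\tau$ locally uniformly on
$\C^m$. Since $\tau$ has no real zeros, the corresponding solutions converge
to $u$. They are multi-lump solutions by Lemma~\ref{tau}~vi), and rational by
Lemma~\ref{rational}. This gives iv). Condition v) follows from
Propositions~\ref{realize} and~\ref{tokp}.

To obtain vi), take a matrix $\mu$ from Proposition~\ref{realize}. By
Proposition~\ref{curve} it is a limit of Hermitian matrices $\mu'$ with
smooth spectral curves. Keep $y(z)$ fixed and use the normalization
\eqref{v}. Then $K_{\mu'}-K_\mu\to0$ uniformly near $(\infty,\infty)$, so the
solutions converge as before. The kernels $K_{\mu'}$ are positive, and their
solutions are finite-gap by Proposition~\ref{curve}. A diagonal sequence
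gives vi).
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}[i)]
\item A real tau function either has no real zeros, or has a zero on every
real line parallel to the $t_1$-axis.
\item The kernels of the real nonsingular solutions form a convex set.
\end{enumerate}
\end{cor}

\begin{proof}
For i), move the origin to a line without zeros by Lemma~\ref{tau}~ii) and
apply the theorem. For ii), note that positivity is a convex condition.
\end{proof}

\section{Examples of solutions}\label{sec:ex}

\begin{example}[Line soliton]
Take $f=-\lambda$ in \eqref{disc}, with $\lambda$ real. Then
\[
\tau=1-\lambda+\lambda\exp\Big(2\sum_kt_k\Im\kappa^k\Big).
\]
This function has no real zeros exactly for $0\le\lambda\le1$. For
$0<\lambda<1$ the solution is a line soliton. It is the limit, as
$n\to\infty$, of the rational solutions given by the single polynomial
\[
\psi=\sqrt\lambda+\sqrt{1-\lambda}\;\xi\,
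\frac{(1-\xi)^n}{\norm{(1-\xi)^n}} .
\]
\end{example}

\begin{example}[Lump and the 5-dimensional case]
For $\kappa=i$ and the single polynomial $\psi=\xi$, formula \eqref{gram}
gives the lump of \cite{MZ}:
\[
\tau(t_1,t_2,t_3)=e^{2t_1-2t_3}\big(1+4(t_1-3t_3)^2+16t_2^2\big).
\]
In Proposition~\ref{realize} we can take $d=2$ and
\[
E(\xi)=\begin{pmatrix}1\\ \xi^3\end{pmatrix},\qquad
\Psi(\zeta)=\begin{pmatrix}0&1\\ \zeta^3&0\end{pmatrix}.
\]
So the lump is generated by the hierarchy with $\dim\H_+=2$ and
$\dim\H_-=3$.
\end{example}

\begin{example}[Constant background]
For $Z=0$ and $y(z)=z+c_1/z$, formula \eqref{umu} gives $u\equiv2c_1$. By
Theorem~\ref{main}, every real constant, of either sign, is a limit of
multi-lump solutions with any prescribed spectral parameter.
\end{example}

\appendix

\section{Tau functions}\label{ap:tau}

We prove Lemma~\ref{tau}. Here $H^2$ is again the Hardy space of the disc
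$|z|<R$.

i) The determinant is continuous in the trace norm, and $g^{-1}Pg$ depends
continuously on $g$. The matrix of $g^{-1}Pg\hat F$ in the basis $z^k$ does
not depend on $R$, and so neither does $\tau_K(g)$. On a larger circle,
uniform convergence of $F_n$ gives convergence of $\hat F_n$ in the trace
norm.

ii) Let $\iota=1-\hat F$, so that $\tau_K(g)=\det(g^{-1}Pg\iota)$. If this is
nonzero, then $g\W$ is the range of $\iota^g=g\iota(Pg\iota)^{-1}$, which has
the form $1-\hat F^g$. We can decrease $R$ to any number greater than $r$, so
$F^g$ converges for $|z|,|w|>r$. It remains to take determinants in
\[
(gh)^{-1}Pgh\,\iota=g^{-1}\big(h^{-1}Ph\,\iota^g\big)g\cdot
\big(g^{-1}Pg\,\iota\big).
\]

iii) For $f\perp H^2$ we have
$g^{-1}Pgf=(\nu-\lambda)f(\nu)/(z-\lambda)$, and $\hat F$ maps
$1/(z-\lambda)$ to $-F(\cdot,\lambda)$. Thus
$\tau_K(g)=1+(\nu-\lambda)F(\nu,\lambda)$. In the formula for $K^g$ the poles
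at $z=\lambda,\nu$ and $w=\lambda,\nu$ cancel, so it defines a kernel. As a
function of $z$ it belongs to $g\W$. Hence it is the kernel of $g\W$.

iv) For $g=e^{it_1z}$ and $f\perp H^2$,
\[
g^{-1}Pgf(z)=\Res_\sigma\frac{e^{it_1(\sigma-z)}-1}{\sigma-z}f(\sigma)
=i\int_0^{t_1}e^{-isz}\,\Res_\sigma\big(e^{is\sigma}f(\sigma)\big)\,ds .
\]
So $g^{-1}Pg\hat F$ factors through $L^2$ of the interval, and we use
$\det(1-XX')=\det(1-X'X)$. The value $u(0)$ is read off from the expansion of
$\log\det(1+\Gamma)$ to second order in $t_1$.

v) Write multiplication by $\phi=iz^k$ in blocks with respect to
$H^2\oplus(H^2)^\perp$. The equation then reads
\[
\frac d{dt}\hat F=\phi_{--}\hat F-\hat F\phi_{++}+\hat F\phi_{+-}\hat F .
\]
This is the Riccati equation which says that the graph of $-\hat F$ moves by
$e^{t\phi}$.

vi) The new kernel describes $\beta\W$. Its tau function differs from $\tau$
by the exponential of a linear form in $t$, see \cite[Section 3]{SW}.
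\qed

\section{Spectral curves}\label{ap:curve}

Let $\dim\H_+=n$ and $\dim\H_-=m$ be finite and nonzero. In homogeneous
coordinates $x=x_1/x_0$ and $y=y_1/y_0$, consider the homomorphism
\[
\mathcal M=(x_0P_++y_0P_-)\mu-(x_1P_++y_1P_-):\quad
\mathcal O^{n+m}\to\mathcal O(1,0)^n\oplus\mathcal O(0,1)^m
\]
on $\mathbb P^1\times\mathbb P^1$. The spectral curve of $\mu$ is
$\Sigma=\{\det\mathcal M=0\}$. The link between such determinantal
representations and Cauchy kernels is known, see \cite{BV}. We include the
argument for our setting.

\begin{prop}\label{curve}
Matrices with smooth $\Sigma$ are dense among the Hermitian matrices. For
such $\mu$, the solution with kernel $K_\mu$ is a finite-gap solution
associated with $\Sigma$.
\end{prop}

\begin{proof}
Consider two vector bundles of equal rank on a smooth surface, whose bundle
of homomorphisms is globally generated. By the Bertini--Kleiman theorem
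\cite{Kl}, the determinant of a general homomorphism defines a smooth curve.
In our case a general homomorphism takes the form $\mathcal M$, with complex
$\mu$, after a change of basis in $\C^{n+m}$. So $\Sigma$ is smooth for $\mu$
in a nonempty Zariski open set. Such a set meets the Hermitian matrices in a
dense subset.

Let $\Sigma$ be smooth. The kernel of $\mathcal M$ on $\Sigma$ is a line
bundle, and its dual $\mathcal F$ is the cokernel of $\mathcal M^\top$. The
bundle $\mathcal L=\mathcal F(-1,-1)$ has a resolution by sums of
$\mathcal O(-2,-1)$, $\mathcal O(-1,-2)$ and $\mathcal O(-1,-1)$. These have
no cohomology, so $H^0(\mathcal L)=0$.

Let $\psi=(\psi_+,\psi_-)$ span the kernel of $\mathcal M$. Its components
are sections of $\mathcal F$, and the equation $\mathcal M\psi=0$ shows that
$\psi_+$ is divisible by $x_0$ and $\psi_-$ by $y_0$. Near the point
$p_0=(a,\infty)$ we use the local coordinate $1/z$ and the frame
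$\psi=(v,(y-D)^{-1}Z^*v)$. Since $\mu=\mu^*$, for $q\ne p_0$ near $p_0$ we
have
\[
\frac{\langle\psi_+(p),\psi_+(\bar q)\rangle}{y(p)-y(q)}
=-\frac{\langle\psi_-(p),\psi_-(\bar q)\rangle}{x(p)-x(q)} .
\]
As a function of $p$, this is a meromorphic section of $\mathcal L$. The two
expressions show that its only pole is at $p=q$. Near $p_0$ it equals
$K_\mu$.

Its Taylor coefficients in $q$ at $p_0$ are therefore sections of
$\mathcal L$ that are holomorphic off $p_0$, one for each pole order
$1,2,\dots$. Since $H^0(\mathcal L)=0$, they span all such meromorphic
sections. Hence $\W$ is the point of the Grassmannian that Krichever's
construction attaches to $(\Sigma,\mathcal L(p_0),p_0,z)$. Its solution is
expressed by the theta function of $\Sigma$ \cite[Sections 6 and 9]{SW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M.~J. Ablowitz, J.~Villarroel, \emph{Solutions to the time
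dependent Schr\"odinger and the Kadomtsev--Petviashvili equations}, Phys.
Rev. Lett. \textbf{78} (1997), 570--573.

\bibitem{AHP} M.~R. Adams, J.~Harnad, E.~Previato, \emph{Isospectral
Hamiltonian flows in finite and infinite dimensions I}, Comm. Math. Phys.
\textbf{117} (1988), 451--500.

\bibitem{AM} J.~Agler, J.~E. McCarthy, \emph{Distinguished varieties}, Acta
Math. \textbf{194} (2005), 133--153.

\bibitem{BV} J.~A. Ball, V.~Vinnikov, \emph{Zero-pole interpolation for
matrix meromorphic functions on a compact Riemann surface and a matrix Fay
trisecant identity}, Amer. J. Math. \textbf{121} (1999), 841--888.

\bibitem{BRT} D.~Belti\c t\u a, T.~S. Ratiu, A.~B. Tumpach, \emph{The
restricted Grassmannian, Banach Lie--Poisson spaces, and coadjoint orbits},
J. Funct. Anal. \textbf{247} (2007), 138--168.

\bibitem{DN} B.~A. Dubrovin, S.~M. Natanzon, \emph{Real theta-function
solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv.
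\textbf{32} (1989), 269--288.

\bibitem{GO} T.~Goli\'nski, A.~Odzijewicz, \emph{Hierarchy of Hamilton
equations on Banach Lie--Poisson spaces related to restricted Grassmannian},
J. Funct. Anal. \textbf{258} (2010), 3266--3294.

\bibitem{GT} T.~Goli\'nski, A.~B. Tumpach, \emph{Geometry of integrable
systems related to the restricted Grassmannian}, SIGMA \textbf{20} (2024),
104.

\bibitem{GrO} P.~G. Grinevich, A.~Yu. Orlov, \emph{Virasoro action on Riemann
surfaces, Grassmannians, $\det\bar\partial_J$ and Segal--Wilson
$\tau$-function}, in: Problems of Modern Quantum Field Theory, Springer,
1989, 86--106.

\bibitem{Joh} R.~A. Johnson, \emph{On the Sato--Segal--Wilson solutions of
the K-dV equation}, Pacific J. Math. \textbf{132} (1988), 343--355.

\bibitem{Kl} S.~L. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KW} Y.~Kodama, L.~Williams, \emph{The Deodhar decomposition of the
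Grassmannian and the regularity of KP solitons}, Adv. Math. \textbf{244}
(2013), 979--1032.

\bibitem{KSS} B.~Konopelchenko, J.~Sidorenko, W.~Strampp,
\emph{$(1+1)$-dimensional integrable systems as symmetry constraints of
$(2+1)$-dimensional systems}, Phys. Lett. A \textbf{157} (1991), 17--21.

\bibitem{Kot} S.~Kotani, \emph{Construction of KdV flow I. $\tau$-function
via Weyl function}, Zh. Mat. Fiz. Anal. Geom. \textbf{14} (2018), 297--335.

\bibitem{MZ} S.~V. Manakov, V.~E. Zakharov, L.~A. Bordag, A.~R. Its,
V.~B. Matveev, \emph{Two-dimensional solitons of the Kadomtsev--Petviashvili
equation and their interaction}, Phys. Lett. A \textbf{63} (1977), 205--206.

\bibitem{Mar} V.~A. Marchenko, \emph{The Cauchy problem for the KdV equation
with non-decreasing initial data}, in: What is Integrability?, Springer,
1991, 273--318.

\bibitem{OR} A.~Odzijewicz, T.~S. Ratiu, \emph{Banach Lie--Poisson spaces and
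reduction}, Comm. Math. Phys. \textbf{243} (2003), 1--54.

\bibitem{PS} C.~P\"oppe, D.~H. Sattinger, \emph{Fredholm determinants and the
$\tau$ function for the Kadomtsev--Petviashvili hierarchy}, Publ. Res. Inst.
Math. Sci. \textbf{24} (1988), 505--538.

\bibitem{RS} A.~G. Reyman, M.~A. Semenov-Tian-Shansky, \emph{Reduction of
Hamiltonian systems, affine Lie algebras and Lax equations II}, Invent. Math.
\textbf{63} (1981), 423--432.

\bibitem{SW} G.~Segal, G.~Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{Wil} G.~Wilson, \emph{Bispectral commutative ordinary differential
operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\end{thebibliography}

\end{document}
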